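# Quantum Key Distribution in a Multi-User Network at the Timing-Jitter Limit

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The speed of photon-counting quantum key distribution (QKD) is usually thought to be capped by the clock rate at which detector jitter mixes neighboring pulses. This paper describes a laser protocol that has no such cutoff, and shows that its key rate is nearly the best possible. Let $J$ be the jitter density and $\eta$ the transmittance. On an otherwise noiseless line, the asymptotic key rate approaches $\tfrac12\ln\frac1{1-\eta}\int J^2$ nats per second per detector. The protocol is secure against general attacks, and all users of a passive splitter obtain this rate simultaneously.

For Gaussian jitter of standard deviation $\sigma$ and high loss, the rate is $\eta/(4\sqrt\pi\,\sigma)$. This is 2.77 times a ceiling on standard decoy-state BB84 that holds at every clock rate. No laser protocol using linear optics and the same detectors can improve on it by more than 20%. For any nonzero dark count rate it is exactly optimal as $\eta\to0$. The results are theoretical.

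**Keywords:** Quantum key distribution, timing jitter, passive optical networks, secret-key capacity.

## 1. INTRODUCTION

A practical QKD network must supply many users with key through lossy passive optics. Fernandez et al. [1] ran the B92 protocol through a 1×32 splitter at 1 GHz and estimated a net rate of up to 37.5 kbit/s. They identified detector jitter as their main source of errors. Reducing it from 570 ps to 370 ps allowed a point-to-point link to run at 2 GHz.

B92 with weak pulses is vulnerable to unambiguous discrimination at high loss [2], and later systems mostly use decoy-state BB84 [3]. These have reached clock rates of 2.5–5 GHz and key rates above 100 Mbit/s [4]. They assign each count to a slot, so a faster clock requires a faster detector.

Theory has mainly addressed the key per optical mode. The capacities of the lossy channel and the lossy splitter are known [5], but they do not limit the key per second when the optical bandwidth is unrestricted. Reverse reconciliation gives $\eta/2$ nats per mode with coherent states at high loss [6]. It has been applied to intensity modulation with direct detection, using resolved slots and a passive eavesdropper [7], and these schemes are the closest predecessors of ours. The effect of jitter on the key per frame has been studied for time-entangled photon pairs [8].

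In this paper we ask how much key per second a given detector can deliver, optimized over clock rate, modulation, receiver optics and public discussion. We give an explicit protocol and an upper bound that agree in the high-loss limit for Gaussian jitter. We then apply the protocol to a multi-user network.

## 2. DESCRIPTION OF THE SYSTEM

Alice transmits frames of duration $T$. Each frame is a coherent state with a randomly chosen waveform, with no restriction on bandwidth or power. The undisturbed line is a pure-loss channel whose transmittance $\eta<1$ includes the detector efficiency. We write $r=\eta/(1-\eta)$.

Bob has a fixed number of photon counters. They may be preceded by any linear optics, including modulators and local lasers, programmed before each frame. A photon arriving at time $s$ is stamped at $s$ plus an independent delay, whose density $J$ is bounded and has median zero. Dark counts are Poissonian with rate $b\ge0$, and stamps outside $[0,T]$ are lost. Bob's devices are trusted and have no dead time or memory between frames.

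Alice and Bob keep finite records and may hold any authenticated public discussion between frames. Each frame is sent only after Bob's gate has closed on the previous one, a pause that is negligible for large $T$. Let $C$ be the largest asymptotic secret key rate, in nats per second per detector, in the limit of long frames. Define

$$W=\sup J,\qquad \Gamma=\int J^2,\qquad \Gamma_\Delta=\int J_\Delta^2,$$

where $J_\Delta$ is $J$ averaged over an interval of length $\Delta$. For Gaussian jitter, $\Gamma=1/(2\sqrt\pi\sigma)$ and $W=\sqrt2\,\Gamma$.

The protocol is described for one detector. With two detectors behind a polarizing splitter, Alice modulates the two polarizations independently and the rates add.

1. Alice fills each slot $j$, of length $\Delta$, with a rectangular pulse of mean photon number $x_j/(1-\eta)$. The $x_j$ are independent gamma variables with shape $\nu\Delta$ and rate $\beta$, rounded to finitely many levels. Each phase is drawn from a finite, equally spaced set. The resulting waveform $\alpha_\xi$ has a label $\xi$ in a finite set $\Xi$.
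2. With probability $1-p$, Bob detects the light directly and keeps a finite-resolution record $\bar Y$ of all his stamps. He does not assign them to pulses.
3. With probability $p$, he instead picks $\zeta\in\Xi$ uniformly and displaces the field by $-\sqrt\eta\,\alpha_\zeta$, using a phase-locked local laser. He announces $\zeta$ and whether any count occurred. Nulling tests of this kind go back to B92 with a reference beam [9].
4. Alice then discloses $\xi$ with probability $p$. A disclosed frame is *flagged* if Bob tested $\zeta=\xi$ and saw a count. Too many flags cause an abort.
5. For the undisclosed, untested frames, Bob sends a hash from which Alice recovers his records. They verify agreement and apply privacy amplification.

**Theorem.**

**(a)** Fix a clock period $\Delta$ and a mean signal count rate $R$, and put $\beta=\sqrt{rW/R}$ and $\nu=\beta R/r$. The protocol is secure against general attacks. On the undisturbed line it achieves every rate below

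$$K=\frac{\Gamma_\Delta\,\ln\frac1{1-\eta}}{2(1+\beta)(1+\beta+b/R)}. \tag{1}$$

Letting $\Delta\to0$ and $R\to\infty$ gives $C\ge\frac\Gamma2\ln\frac1{1-\eta}$.

**(b)** For every $J$, $C\le0.6\,rW$.

**(c)** For Gaussian $J$, $C\le0.6\,r\Gamma$. If also $b\ge rW$, then $C\le\frac{r\Gamma}2(1+2rW/b)^2$. Hence, for every $b>0$,

$$\lim_{\eta\to0}\frac C\eta=\frac1{4\sqrt\pi\,\sigma}. \tag{2}$$

## 3. THE JITTER-LIMITED DETECTOR

Throughout, $B=b/r$ and $\ell(u,v)=u\ln(u/v)-u+v\ge0$. The relative entropy between Poisson processes with intensities $u(t)$ and $v(t)$ is $\int\ell(u,v)\,dt$.

### 3.1. KEY CONTENT OF THE TIME STAMPS

First let $X=(x_j)$ be unrounded and let $Y$ be Bob's exact stamps. Let $Z=(Z_j)$ be the photon numbers lost from the slots, which are Poisson with means $x_j$.

**Lemma 1.** For all $\nu,\beta>0$,

$$\liminf_{T\to\infty}\frac{I(X;Y|Z)}T\ \ge\ \frac{\Gamma_\Delta}2\,\frac{\ln\!\big(1+r/(1+\beta)\big)}{1+W/\nu+\beta B/\nu}.$$

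*Proof.* Let $w_j(t)$ be the stamp density of a photon from slot $j$. Then $w_j\le W$, $\sum_jw_j\le1/\Delta$, and

$$\Delta\sum_j\int_0^Tw_j^2\,dt=T\Gamma_\Delta-o(T).$$

Put $\Lambda(t)=\sum_jw_j(t)x_j+B$. Let $Y_s$ be a Poisson process of intensity $s\Lambda$, so that $Y=Y_r$, and set $f(s)=I(X;Y_s|Z)$.

We first bound the slope of $f$, following the Poisson information–estimation relation [10]. Obtain $Y_{s+\delta}$ by adding to $Y_s$ a conditionally independent process $Y'$ of intensity $\delta\Lambda$. The superposition is a sufficient statistic for $X$, so

$$f(s+\delta)-f(s)=I(X;Y'|Z,Y_s).$$

Let $Z^\gamma$ consist of Poisson counts with means $\gamma x_j$, where $\gamma=1+s$. The pair $(Z,Y_s)$ can be simulated from $Z^\gamma$ by splitting the counts, jittering one part and adding dark counts. The increment is therefore at least $I(X;Y'|Z^\gamma)$.

This last quantity is the integral of $\mathbb E\,\ell\big(P(y|X),P(y|Z^\gamma)\big)$ over stamp configurations $y$. Keep only configurations with one stamp, whose density is $\delta\Lambda(t)e^{-\delta\int\Lambda}$. Fatou's lemma gives, for almost every $s$,

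$$f'(s)\ge\int_0^T\mathbb E\,\ell(\Lambda,\hat\Lambda)\,dt,\qquad \hat\Lambda=\mathbb E[\Lambda|Z^\gamma]. \tag{3}$$

Given $Z^\gamma$, the $x_j$ are independent gamma variables with shapes $k_j=\nu\Delta+Z_j^\gamma$ and scale $\theta=1/(\beta+\gamma)$. Put $m=\sum w_jk_j$ and $v=\sum w_j^2k_j$. Then $\Lambda$ has conditional mean $\theta m+B$, variance $\theta^2v$, and third central moment at most $2\theta^3Wv$.

Apply the standard inequality $\ell(u,u')\ge3(u-u')^2/(2u+4u')$ and then Cauchy–Schwarz:

$$\mathbb E[\ell\,|Z^\gamma]\ \ge\ \frac32\,\frac{(\theta^2v)^2}{3\hat\Lambda\theta^2v+2\theta^3Wv}=\frac{\theta v}{2g},\qquad g=m+\frac B\theta+\frac{2W}3 .$$

The $k_j$ are independent, with $\mathbb Ek_j=\nu\Delta/(\beta\theta)$ and $\operatorname{Var}k_j=(\gamma/\beta)\,\mathbb Ek_j$. Hence $\operatorname{Cov}(v,g)\le W(\gamma/\beta)\,\mathbb Ev$. A second use of Cauchy–Schwarz, with $1+\gamma/\beta=1/(\beta\theta)$, gives

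$$\mathbb E\frac vg\ \ge\ \frac{(\mathbb Ev)^2}{\mathbb E[vg]}\ \ge\ \frac{\mathbb Ev}{\mathbb Eg+W\gamma/\beta}\ \ge\ \frac{\nu\Delta\sum_jw_j^2}{\nu+\beta B+W}.$$

Insert this in (3). Since $f$ is nondecreasing, $f(r)\ge\int_0^rf'$. Finally, $\int_0^r\theta\,ds=\ln(1+r/(1+\beta))$. ∎

With the parameters of part (a), $W/\nu=\beta$ and $\beta B/\nu=b/R$. Concavity gives $\ln(1+r/(1+\beta))\ge\ln(1+r)/(1+\beta)$. The bound in Lemma 1 is therefore at least $K$.

### 3.2. SECURITY AGAINST GENERAL ATTACKS

We use two standard facts.

- *Continuity* [11]. For a finite classical variable, the entropy conditioned on a quantum system is uniformly continuous in trace distance, whatever the dimension of that system.
- *Entropy accumulation* [12]. Suppose each of $n$ sequential channels updates Eve's memory and outputs a raw symbol from a finite alphabet and a public flag, with no hidden memory between rounds. Suppose an affine function $\phi$ of the flag distribution lower-bounds the one-round entropy of the symbol, given Eve's memory and a purification of the input, for every input. Conditioned on an event on which $\phi(\text{flag frequencies})\ge h$, the smooth min-entropy is then at least $nh-O(\sqrt n)$. The error term depends only on $\phi$, the alphabet size, the smoothing parameter and the probability of the event.

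The second bound is independent of the dimension of Eve's memory, so truncation extends it to infinite dimensions.

**Finite alphabets.** Fix $T$ and $\varepsilon>0$. Choose the record $\bar Y$ fine enough that $I(X;\bar Y|Z)=H(\bar Y|Z)-H(\bar Y|X)$ is within $\varepsilon$ of $I(X;Y|Z)$. The conditional laws of $\bar Y$ and $Z$ are continuous in $X$, so fine rounding of $X$ changes both entropies arbitrarily little.

Let $h_0=H(\bar Y|E)$ when Eve holds the lost light $|\sqrt{1-\eta}\,\alpha_\xi\rangle$. The record $\bar Y$ does not depend on the phases. As the number of phases grows, Eve's state given $X$ tends in trace norm to a Poisson mixture of number states. By continuity we can therefore arrange

$$h_0-H(\bar Y|X)\ge I(X;Y|Z)-2\varepsilon. \tag{4}$$

We take $\varepsilon$ small enough that $h_0>\varepsilon$.

**Lemma 2.** There is $\delta>0$ with the following property. Suppose a one-frame attack delivers, for every $\xi$, a state whose fidelity $F_\xi$ with $|\sqrt\eta\,\alpha_\xi\rangle$ is at least $1-\delta$. Then $H(\bar Y|E)\ge h_0-\varepsilon$.

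*Proof.* Give Eve all purifying systems, so that the attack is an isometry $|\alpha_\xi\rangle\mapsto|\Psi_\xi\rangle$. The fidelity condition gives unit vectors $e_\xi$ with

$$|\Psi_\xi\rangle=|\sqrt\eta\,\alpha_\xi\rangle|e_\xi\rangle+O(\sqrt\delta).$$

Isometries preserve inner products, and

$$\langle\alpha_\xi|\alpha_\zeta\rangle=\langle\sqrt\eta\,\alpha_\xi|\sqrt\eta\,\alpha_\zeta\rangle\,\langle\sqrt{1-\eta}\,\alpha_\xi|\sqrt{1-\eta}\,\alpha_\zeta\rangle .$$

The first factor is nonzero and $\Xi$ is finite. Thus the Gram matrix of the $e_\xi$ is within $O(\sqrt\delta)$ of that of the lost light, uniformly over attacks.

For exact product states, $H(\bar YE)$ and $H(E)$ are given by the eigenvalues of weighted copies of this finite Gram matrix. They are therefore continuous in it. The continuity of conditional entropy handles the $O(\sqrt\delta)$ error in $\Psi_\xi$. ∎

For large $T$, any photon admitted by Bob's gate is recorded with probability at least $1/4$. After a matching displacement the field is nonvacuum with probability $1-F_\xi$. The flag probability $q$ of any attack therefore satisfies

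$$q-q_0\ \ge\ \frac{p^2e^{-bT}}{4|\Xi|}\sum_\xi P(\xi)(1-F_\xi),\qquad q_0=\frac{p^2(1-e^{-bT})}{|\Xi|}.$$

So $q\ge q_0$ always, and there is $\delta'>0$ such that $q\le q_0+\delta'$ implies the hypothesis of Lemma 2.

Take the raw symbol to be $\bar Y$ in key frames and a blank otherwise. Its one-round conditional entropy is at least

$$\phi(q)=(1-p)^2(h_0-\varepsilon)\Big(1-\frac{q-q_0}{\delta'}\Big).$$

For $q\le q_0+\delta'$ this follows from Lemma 2. For larger $q$ it holds because $\phi<0$.

The parties accept if the flag frequency is at most $q_0+\varepsilon\delta'$. The undisturbed line passes with probability tending to one. Entropy accumulation gives a smooth min-entropy of at least

$$n(1-\varepsilon)(1-p)^2(h_0-\varepsilon)-O(\sqrt n).$$

Reconciliation and verification disclose at most $n[(1-p)^2H(\bar Y|X)+\varepsilon]+o(n)$ nats. Privacy amplification [13] extracts the difference. Let $n\to\infty$, then $p,\varepsilon\to0$, and finally $T\to\infty$. Equation (4) and Lemma 1 prove part (a). ∎

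### 3.3. UPPER LIMIT FOR ALL LASER PROTOCOLS

Let Eve simply collect the lost light. We track $I(\mathsf A;\mathsf B|\mathsf E)$, where $\mathsf A$ and $\mathsf B$ are the parties' complete records and $\mathsf E$ includes the public transcript. As in the standard converse [14], this quantity starts at zero, does not increase under local processing or public messages, and asymptotically bounds the key length.

In one frame Bob gains a record $Y$, and Eve gains light $\mathsf E'$ prepared from $\mathsf A$. Hence

$$I(\mathsf A;\mathsf BY|\mathsf E\mathsf E')\le I(\mathsf A;\mathsf B|\mathsf E)+I(\mathsf A;Y|\mathsf B\mathsf E\mathsf E').$$

In the last term, pass $\mathsf E'$ through a copy of Bob's optics, with local laser amplitudes divided by $\sqrt r$, and count photons with perfect timing. For each detector this gives a Poisson process $Z$ with some intensity measure $x$. Bob's corresponding stamps have intensity $r(\lambda+B)$, where $\lambda=J*x$.

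Given $\mathsf A\mathsf B$, the record $Y$ is independent of Eve's systems, so the last term is at most $H(Y|\mathsf BZ)-H(Y|\mathsf A\mathsf B)$. We may bound this using any prediction of Bob's stamps from $Z$. Use a Poisson process of intensity $r(S+a+B)$, where

$$S(t)=\sum_{s\in Z}J(t-s)$$

and $a\ge0$ is a constant. The increase per frame and per detector is then at most

$$r\,\sup_x\int_0^T\mathbb E\,\ell(\lambda+B,\ S+a+B)\,dt. \tag{5}$$

Three lemmas bound this expression. Fix $t$, and put $v=J^2*x$ and $\rho=v/\lambda\le W$. Points with $\lambda=0$ satisfy the resulting bounds trivially.

**Lemma 3.** If $N$ is Poisson with mean $\lambda/\rho$ and $c>0$, then $\mathbb E\ln(S+c)\ge\mathbb E\ln(\rho N+c)$.

*Proof.* Write $w(s)=J(t-s)$. The function $w\mapsto(1-e^{-zw})/w$ is convex. Jensen's inequality for the probability measure $w\,dx/\lambda$ gives

$$\mathbb Ee^{-zS}=e^{-\int(1-e^{-zw})\,dx}\le e^{-(\lambda/\rho)(1-e^{-z\rho})}=\mathbb Ee^{-z\rho N}.$$

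Now use $\ln y=\int_0^\infty(e^{-z}-e^{-zy})\,dz/z$. ∎

The next lemma concerns the add-constant estimator, familiar from universal prediction [15].

**Lemma 4.** Let $N$ be Poisson with mean $u>0$. Then

$$\mathbb E\,\ell(u,N+a)\le\frac{0.6u+a^2}{u+a}\qquad(a\ge0.42), \tag{6}$$

$$\mathbb E\,\ell(u+a,N+a)\le\frac12\Big(1+\frac2a\Big)^2\qquad(a\ge1). \tag{7}$$

*Proof.* Let $\psi$ be the digamma function and $E_1$ the exponential integral. We use

$$\mathbb E\psi(N+1)=\ln u+E_1(u),\qquad E_1(u)\ge\frac{e^{-u}}{u+1},$$

$$\psi(k+1)\le\ln(k+\tfrac12)+\frac1{24(k+\frac12)^2}. \tag{8}$$

The identity follows by differentiating in $u$, and the bound on $E_1$ is Jensen's inequality. Inequality (8) follows from

$$\psi(z+\tfrac12)-\ln z=\int_0^\infty\Big(\frac1s-\frac1{2\sinh(s/2)}\Big)e^{-zs}\,ds,$$

because the bracket is at most $s/24$.

Put $G(a)=\ln u-\mathbb E\ln(N+a)$. Inequality (6) is equivalent to $G(a)\le(0.6-a)/(u+a)$.

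By (8), $\psi(k+1)\le\ln(k+0.6)$, so $G(0.6)\le0$. Also $G'(a)\le-1/(u+a)$ by Jensen's inequality. This settles $a\ge0.6$. Since $G$ is convex, the range $0.42\le a\le0.6$ follows once we show

$$G(0.42)\le\frac{0.18}{u+0.6}. \tag{9}$$

Let $d_k=\psi(k+1)-\ln(k+0.42)$. Directly, $d_0<0.3$. For $k\ge1$, (8) gives

$$(k+1)d_k\le\frac{0.08(k+1)}{k+0.42}+\frac{k+1}{24(k+\frac12)^2}<0.15,$$

since the middle expression is largest at $k=1$. Therefore

$$G(0.42)\le0.15\,\frac{1-e^{-u}}u+e^{-u}\Big(0.15-\frac1{u+1}\Big).$$

We have $(u+0.6)(1-e^{-u})/u\le1.2$. This is immediate for $u\ge3$. For $u\le3$ it reads $(3-u)e^u\le3+5u$, which holds because the left side has slope at most $e$.

For $u\le5$ the second term is negative, and (9) follows. For $u\ge5$, $(u+0.6)G(0.42)\le0.168+0.84e^{-5}<0.18$. This proves (6).

For (7), put $U=u+a-\frac12\ge a/2$ and let $N'$ be Poisson with mean $U$. Concavity gives $\mathbb E\ln(N+a)\ge\mathbb E\ln(N'+\frac12)$. Since $(k+\frac12)^{-2}\le8/[(k+1)(k+2)]$, (8) yields

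$$\mathbb E\ln(N'+\tfrac12)\ge\ln U-\frac1{3U^2}.$$

The left side of (7) is thus at most $(U+\frac12)\big(\frac1{2U}+\frac1{3U^2}\big)\le\frac12(1+1/U)^2$. ∎

**Lemma 5.** For Gaussian $J$, uniformly over nonzero positive measures $x$ that are finite up to a multiple of Lebesgue measure,

$$\int_0^T\frac{J^2*x}{J*x}\,dt\le\Gamma\,(T+o(T)).$$

*Proof.* Let $\varphi$ be the Gaussian density of variance $\sigma^2/2$. Then $J^2=\Gamma\varphi$ and $J=\varphi*\varphi$. With $y=\varphi*x$, the integrand is at most $\Gamma\,y/(\varphi*(y\mathbf 1_{[0,T]}))$.

Riemann sums reduce the problem to bounding

$$D(p)=\sum_i\frac{p_i}{(\Phi p)_i},\qquad\Phi_{ij}=\varphi(t_i-t_j),$$

over probability vectors $p$ on points $t_i\in[0,T]$. This is the maximum-diversity problem of Leinster and Meckes [16], and we give the short argument needed here.

The function $D$ is homogeneous of degree zero. At a maximizer its partial derivatives therefore vanish on the support:

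$$\frac1{(\Phi p)_i}=\sum_j\frac{\Phi_{ij}\,p_j}{(\Phi p)_j^2}.$$

Take $i$ in the support with $(\Phi p)_i$ smallest. All $\Phi_{ij}$ are positive, so equality forces $\Phi p$ to be constant on the support. Hence $\max D=1/(p^{\mathsf T}\Phi p)$ for this $p$.

Let $\chi$ be the Gaussian density of variance $\sigma^2/4$, and put $L=\sqrt{\sigma T}$. The density $\chi*p$ has mass $1-o(1)$ on $[-L,T+L]$, uniformly in $p$. By Cauchy–Schwarz,

$$p^{\mathsf T}\Phi p=\int(\chi*p)^2\ge\frac{1-o(1)}{T+2L}.\qquad∎$$

**Proof of (b) and (c).** Adding $B$ to both arguments cannot increase $\ell$. For $a\ge0.42W$, Lemma 3 and (6), rescaled by $\rho$, bound the integrand of (5) by

$$\frac{0.6\,v+a^2}{\lambda+a}. \tag{10}$$

With $a=0.42W$ this is at most $0.6W$, which proves (b).

For Gaussian jitter take $a=0.6\Gamma$, which exceeds $0.42W$. Then (10) equals $0.6\,(J^2*x')/(J*x')$, where $x'=x+a\,dt$. Lemma 5 gives $C\le0.6\,r\Gamma$.

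If $B\ge W$, take $a=0$ instead. Lemma 3 and (7) bound the integrand by $\frac\rho2(1+2W/B)^2$. Lemma 5 then gives the second bound in (c). Together with (a), it implies (2). ∎

### 3.4. COMPARISON WITH DECOY-STATE BB84

Consider BB84 with two detectors, no sifting loss, mean photon number $\mu$ and counts assigned to slots of length $\Delta$. The standard key formula [3] is at most

$$Q_1\big(1-h_2(e_1)\big)\le Q_1(1-2e_1)$$

bits per pulse. Here $Q_1$ and $e_1\le\frac12$ are the single-photon gain and error rate, and $h_2$ is the binary entropy.

Counts caused by other pulses carry independent bits and cancel in $Q_1(1-2e_1)$. A photon is stamped in its own slot with probability at most $W\Delta$. Hence $Q_1(1-2e_1)\le\mu e^{-\mu}\eta W\Delta$. The standard rate is thus at most $\eta W/e$ bits per second, for any clock rate, pulse shape or gating window.

With the same two detectors our rate approaches at least $\eta\Gamma/\ln2$ bits per second. For Gaussian jitter the ratio is

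$$\frac{e}{\sqrt2\,\ln2}\approx2.77 .$$

Our rate even exceeds $\eta W$, the corresponding ceiling for BB84 with an ideal single-photon source.

At a finite clock rate, Jensen's inequality gives $\Gamma_\Delta\ge\Gamma e^{-\Delta^2/(24\sigma^2)}$. Table 1 evaluates the bounds for three jitter widths reported in [1], taking the responses to be Gaussian.

| Jitter FWHM (ps) | Decoy BB84 ceiling, any clock | This protocol, 2 GHz | This protocol, fast clock | Ceiling (c), all laser protocols |
|---|---|---|---|---|
| 570 | 0.61 | 1.41 | 1.68 | 2.02 |
| 450 | 0.77 | 1.60 | 2.13 | 2.56 |
| 370 | 0.93 | 1.70 | 2.59 | 3.11 |

Table 1. Asymptotic key rate divided by $\eta$, in Gbit/s, for two detectors at high loss and unrestricted count rate. The entries are values of the formulas above, not measurements.

## 4. QKD MULTI-USER APPLICATION

Now let a passive splitter feed $M$ receivers, with transmittances $\eta_i$ and jitter densities $J_i$. The users follow the public protocol. The splitter is untrusted, and when assessing one user's key we concede the light and data of all other users to Eve.

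**Corollary.** One stream of pulses simultaneously gives each user $i$ any rate below

$$\frac12\ln\frac1{1-\eta_i}\int J_i^2$$

per detector. The keys are jointly secret and mutually independent. Parts (b) and (c) bound each user's rate under this secrecy requirement.

*Proof.* Alice uses one sequence of gamma-distributed photon numbers and one set of disclosed frames. Each user tests and reconciles separately.

For user $i$, the variables $x_j$ are Alice's photon numbers multiplied by $1-\eta_i$, so they are again gamma distributed. Lemma 1 approaches the stated value for every user as $\Delta\to0$, $\nu\to\infty$ and Alice's rate parameter tends to zero.

In Section 3.2, include the other receivers in Eve's operation. Their reconciliation messages and keys are then functions of her information. Alice's accept-or-abort replies reveal only $O(M)$ further bits. Each key is therefore secret from Eve and all other users, and the triangle inequality gives joint secrecy.

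For the upper bounds, the same adversary holds all light that does not reach user $i$, as in Section 3.3. ∎

### 4.1. MULTI-USER QKD APPLICATION RESULTS

Take the 18.7 dB loss of the 1×32 splitter in [1] as the only loss, with two detectors of 370 ps jitter per user. Each user can then approach 35 Mbit/s. Standard decoy-state BB84 is limited to 12.6 Mbit/s, and no protocol in our model exceeds 43 Mbit/s. These idealized figures are not directly comparable with the experimental estimate in [1].

The gain requires adequate count rates. With negligible dark counts and a fast clock, (1) exceeds the BB84 ceiling when $R>2.3\,rW$. For the 2 Mcount/s, 450 ps operating point of [1], this means a total loss above about 34 dB. At 40 dB and a 10 GHz clock, (1) gives 120 kbit/s per user, against a BB84 ceiling of 77 kbit/s.

### 4.2. CONCLUSION

Detector jitter need not limit the clock rate of QKD. With Gaussian jitter, a detector acts as if it resolved one slot every $2\sqrt\pi\,\sigma$, and each such slot carries $\eta/2$ nats of key at high loss. Every user of a passive network can obtain this rate at once.

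The result has the following limitations.

- The rates are asymptotic and assume a line with no noise beyond the detectors' own jitter and dark counts. We have not quantified the tolerance to excess noise.
- The nulling test needs a phase-locked laser. It matches Alice's label so rarely that a more efficient test would be needed at practical block lengths.
- The upper bounds cover laser sources, linear optics and the given photon counters. They do not cover nonclassical sources, or receivers with faster detectors such as wideband homodyne receivers.
- The bounds coincide only when $\eta W\ll b$. At ordinary network losses a factor of about 1.2 remains for Gaussian jitter, and about $1.2\,W/\Gamma$ for other responses.
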